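\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm, tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}{Example}

\def\half{\tfrac12}

\begin{document}

\title{Noncrossing Linked Partitions and Sorted Sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dykema showed that the noncrossing linked partitions of $n+1$ points are
counted by the large Schr\"oder number $r_n$, and Chen, Wu and Yan explained
this by a bijection onto Schr\"oder paths. We give a simpler proof that their
map is a bijection. When partitions and paths are both written as sequences of
integers and half-integers, the map merely sorts a sequence, and the
noncrossing condition is itself the rule that undoes the sorting.
\end{abstract}

\section{Introduction}

Two sets of integers \emph{cross} if there are $a<b<c<d$ with $a,c$ in one of
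them and $b,d$ in the other. Set partitions in which no two blocks cross form
one of the classical families counted by the Catalan numbers. For use in free
probability, Dykema \cite{Dykema} enlarged this family by letting blocks
overlap slightly. Call two finite sets of integers \emph{nearly disjoint} if
each of their common elements is the minimum of exactly one of the two sets,
and that set has more than one element.

\begin{defi}
A \emph{linked partition} of a finite set of integers is a cover of it by
pairwise nearly disjoint nonempty subsets, called \emph{blocks}. It is
\emph{noncrossing} if no two distinct blocks cross.
\end{defi}

Throughout, $n\geq0$ and the ground set is $\{0,1,\dots,n\}$, so our labels
are one less than those of \cite{CWY}. We write $LP(n+1)$ for the set of its
linked partitions and $NCL(n+1)$ for the noncrossing ones. A \emph{Schr\"oder
path of length $n$} runs from $(0,0)$ to $(n,n)$ by steps $N=(0,1)$, $E=(1,0)$
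and $D=(1,1)$ and stays in the region $y\geq x$. The number of these paths is
the large Schr\"oder number $r_n$.

Dykema obtained $|NCL(n+1)|=r_n$ from transforms in free probability. Chen, Wu
and Yan \cite{CWY} derived this again from a recurrence, and then proved the
stronger statement that an explicit map $\phi$ is a bijection from $NCL(n+1)$
to the Schr\"oder paths of length $n$ \cite[Theorem 2.3]{CWY}. They treat
three types of elements to see that $\phi(\pi)$ is a Schr\"oder path, build a
family of sets from tunnels drawn under a path, and check that this family is
a noncrossing linked partition. It then remains to verify that the two
constructions are mutually inverse, which they leave to the reader. Later Nica
\cite{Nica}, using an enumeration of Dykema, identified noncrossing linked
partitions with certain pairs of noncrossing partitions, and Chen and Wang
\cite{CW} found a recursive bijection with colored Motzkin paths.

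In this paper we prove the theorem of Chen, Wu and Yan, for the same map
$\phi$, directly from the definitions. We record a linked partition as a
sequence $p_1,\dots,p_n$, of which $\phi$ forgets only the order. To be
noncrossing then means that $p_j$ is always the largest remaining term below
$j$, and this rule visibly produces exactly one ordering. Thus one argument
gives both injectivity and surjectivity. We need no tunnels, no recursive
decomposition and no separate inverse map.

The argument has several antecedents. The closest is the bijection, described
by Novelli and Thibon \cite{NT}, which turns an ordinary noncrossing partition
into a nondecreasing parking function by replacing each element by the minimum
of its block and sorting. Our sequence modifies the parent function of the
increasing tree in \cite[Theorem 3.2]{CWY}. Our code for paths, when doubled,
is a partition with no repeated odd part, as in Ferrari \cite{Ferrari}. The
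principle that a noncrossing diagram is determined by its endpoints is
classical; for linked partitions it is also implicit in
\cite[Theorem 3.5]{CWY}. What we add is the value $p_j=j-\half$ for an element
$j$ without a parent. It gives partitions and paths a common alphabet, and it
lets a single rule handle every element.

Section 2 translates linked partitions and the noncrossing condition into
sequences. Section 3 proves the theorem and records the statistics that $\phi$
carries over.

\section{Linked partitions}

Pairwise near disjointness amounts to three conditions: no element is minimal
in two blocks, no element is nonminimal in two blocks, and a singleton block
meets no other block. For $\pi\in LP(n+1)$ we may therefore define the
\emph{parent sequence} $p=(p_1,\dots,p_n)$ by
\[
p_j=\begin{cases}
\min(B) & \text{if $j$ is a nonminimal element of a block $B$,}\\
j-\half & \text{otherwise.}
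\end{cases}
\]
In the second case $j$ lies in just one block and is its minimum. Such an
element is called a \emph{singly covered minimal element}.

\begin{prop}\label{parent}
Every sequence $p$ with $p_j\in\{0,1,\dots,j-1\}\cup\{j-\half\}$ for
$1\le j\le n$ is the parent sequence of exactly one $\pi\in LP(n+1)$. This
$\pi$ is noncrossing if and only if, for every $j$,
\begin{equation}\label{rule}
\text{$p_j$ is the largest of the terms $p_j,p_{j+1},\dots,p_n$ that are less
than $j$.}
\end{equation}
\end{prop}

\begin{proof}
The blocks must be the sets $\{i\}\cup\{j:p_j=i\}$, one for each integer $i$
occurring in $p$, together with a singleton for each element left uncovered.
These sets do satisfy the three conditions and have parent sequence $p$.

Condition \eqref{rule} fails exactly when $p_j<p_k<j<k$ for some $j,k$. In that
case $p_k<k-1$, so $p_k$ is an integer; then $p_j<j-1$, so $p_j$ is an integer
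too, and the blocks with minima $p_j$ and $p_k$ cross. Conversely, if blocks
$B$ and $C$ cross and $\min(B)<\min(C)$, then some $j\in B$ lies strictly
between two elements of $C$. With $k=\max(C)$ we get
$p_j=\min(B)<\min(C)=p_k<j<k$.
\end{proof}

\begin{ex}
For $n=3$ there are $2\cdot3\cdot4=24$ parent sequences. Only $(0,0,1)$ and
$(\half,0,1)$ violate \eqref{rule}, which leaves $22=r_3$.
\end{ex}

\section{Noncrossing linked partitions}

We first write paths in the same alphabet. A path with steps $N,E,D$ from the
origin to a point on the line $x=n$ is a word
\begin{equation}\label{word}
N^{a_0}X_1N^{a_1}X_2\cdots X_nN^{a_n},\qquad X_j\in\{E,D\}.
\end{equation}
Its \emph{content} is the multiset of $x$-coordinates of the midpoints of its
rising steps $N$ and $D$. This consists of $a_i$ copies of each integer $i$,
and one copy of $j-\half$ whenever $X_j=D$. So a path is determined by its
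content.

A path ending at $(n,n)$ stays in $y\geq x$ exactly when each rising step
starts there. The $j$-th rising step starts at $(\lfloor m\rfloor,j-1)$, where
$m$ is the $j$-th smallest member of the content, so the requirement is $m<j$.
Hence \eqref{word} is a Schr\"oder path if and only if
\begin{equation}\label{ballot}
\text{its content has $n$ members, at least $j$ of them less than $j$
\quad $(1\le j\le n)$.}
\end{equation}

\noindent\underline{\textbf{The map $\phi$ of Chen, Wu and Yan.}}\\
For $\pi\in NCL(n+1)$, let $a_i=|B|-1$ if $i$ is the minimum of a block $B$,
and $a_i=0$ otherwise. Let $X_j=D$ if $j$ is a singly covered minimal element,
and $X_j=E$ otherwise. Then $\phi(\pi)$ is the path \eqref{word}. In other
words, \emph{$\phi(\pi)$ is the path whose content is the multiset
$\{p_1,\dots,p_n\}$.}

\begin{thm}[Chen, Wu and Yan]\label{main}
For every $n\geq0$, the map $\phi$ sends $NCL(n+1)$ bijectively onto the set
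of Schr\"oder paths of length $n$. In particular, $|NCL(n+1)|=r_n$.
\end{thm}

\begin{proof}
The terms $p_1,\dots,p_j$ are all less than $j$, so $\phi(\pi)$ is a
Schr\"oder path by \eqref{ballot}.

Now let $M$ be the content of a Schr\"oder path. To order $M$ subject to
\eqref{rule} is to take, at turn $j=1,\dots,n$, the largest unused member less
than $j$. There always is one, since at least $j$ members are less than $j$
and only $j-1$ have been used. So exactly one ordering of $M$ satisfies
\eqref{rule}. If $j-\half$ lies in $M$, its only copy is too large before turn
$j$ and is the largest candidate at turn $j$, so it lands in position $j$. By
Proposition \ref{parent} this ordering is a parent sequence, and the path has
exactly one preimage in $NCL(n+1)$.
\end{proof}

\begin{ex}
The path $NDNNENEEE$ in Figure \ref{path}, an example from \cite{CWY}, has
content $\{0,\half,1,1,2\}$. Taking in turn the largest unused member below
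$1,2,3,4,5$ gives $p=(\half,1,2,1,0)$. Its preimage is therefore
$\{\{0,5\},\{1,2,4\},\{2,3\}\}$.
\end{ex}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.6]
\draw[gray!50] (0,0) grid (5,5);
\draw[gray,dashed] (0,0)--(5,5);
\draw[very thick] (0,0)--(0,1)--(1,2)--(1,4)--(2,4)--(2,5)--(5,5);
\foreach \x/\y in {0/0.5, 0.5/1.5, 1/2.5, 1/3.5, 2/4.5}
  \fill (\x,\y) circle (0.13);
\node at (-0.8,0.5) {$0$};
\node at (-0.8,1.5) {$\half$};
\node at (-0.8,2.5) {$1$};
\node at (-0.8,3.5) {$1$};
\node at (-0.8,4.5) {$2$};
\end{tikzpicture}
\caption{A Schr\"oder path and its content.}\label{path}
\end{figure}

Chen, Wu and Yan deduce several refined enumerations from a table of
corresponding statistics. We close by recovering that table.

\begin{prop}
Let $\pi\in NCL(n+1)$ and $1\leq j\leq n$. In each row below, the two
statements are equivalent.
\begin{center}
\begin{tabular}{|l|l|}\hline
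in $\pi$ & in $\phi(\pi)$\\ \hline
$j$ is a singly covered minimal element & $X_j=D$\\ \hline
$j$ lies in two blocks & $X_j=E$, followed by $N$\\ \hline
$\{j\}$ is a block & $X_j=D$, not followed by $N$\\ \hline
$j$ lies in a block with minimum $j-1$ & $X_j=E$, preceded by $N$\\ \hline
\end{tabular}
\end{center}
\end{prop}

\begin{proof}
By definition, $X_j=E$ exactly when $j$ is nonminimal in some block, and
$a_j>0$ exactly when $j$ is minimal in a block with more than one element.
This gives the first three rows. For the last, no copy of $j-1$ can be taken
before turn $j$. So \eqref{rule} gives $p_j=j-1$ exactly when the content
contains $j-1$ but not $j-\half$, that is, when $a_{j-1}>0$ and $X_j=E$.
\end{proof}

\end{document}
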